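\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Analytic torsion for forms of every degree]{Degeneration of analytic torsion for holomorphic forms of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a one-parameter degeneration of projective manifolds, we determine up to a bounded term the equivariant analytic torsion of the holomorphic $p$-forms of the fibers with values in a Hermitian vector bundle. The degree $p$ is arbitrary, and nothing is assumed about the curvature of the bundle or the singularities of the central fiber.
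\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:1}

Let $\pi\colon\cX\to C$ be a surjective holomorphic map with connected fibers from a connected projective manifold of dimension $n+1$ to a compact Riemann surface. Let a compact Lie group $G$ act holomorphically on $\cX$ over $C$, and suppose that some ample line bundle is $G$-equivariant. Fix a $G$-invariant K\"ahler metric on $\cX$ and a $G$-equivariant holomorphic vector bundle $\xi$ with an invariant Hermitian metric. Let $(S,s)$ be a coordinate disc of $C$ containing no critical value other than $0$, and put $X=\pi^{-1}(S)$, $X_s=\pi^{-1}(s)$.

For $0\leq p\leq n$, $g\in G$ and $s\neq0$, we write $\tau_G(X_s,\Omega^p_{X_s}(\xi))(g)$ for the equivariant analytic torsion \cite{Bi} of $\Omega^p_{X_s}\otimes\xi|_{X_s}$ with the induced metrics. When $p=n$ and $\xi$ is Nakano semi-positive, Yoshikawa \cite[Th.\,1.1]{Y10}, \cite{Y26} showed that its logarithm diverges like a combination of $\log|s|^2$ and $\log(-\log|s|^2)$. We extend this to all $p$ and all $\xi$.

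Our main concern is the range $0<p<n$. The Hermitian bundles $\Omega^p_{X_s}$ do not extend across the critical locus, and their curvature is in general unbounded as $s\to0$. For $p=n$ this curvature drops out of the $L^2$-estimates for $\db$. For $0<p<n$ it does not, so this range is not reached by allowing more general bundles on $\cX$.

We need some notation to state the result. Let $\rho\colon\widetilde\cX\to\cX$ be a $G$-equivariant projective modification, with $\widetilde\cX$ smooth, which is an isomorphism over the regular values of $\pi$. Put $\widetilde X=\rho^{-1}(X)$. We choose $\rho$ so that $\widetilde X_0=\operatorname{div}(s\circ\pi\circ\rho)$ has simple normal crossing support and the Jacobian ideal of $\pi$ pulls back to an invertible ideal, written $\cO(-E)$ on $\widetilde X$. Then $\ker d\pi$ extends to a subbundle $\mathcal U\subset\rho^*T\cX$, whose quotient is denoted by $\mathcal H$. Let $\cX^g_H$ be the union of the components of the fixed locus of $g$ which dominate $C$, let $\widetilde\cX^g_H$ be its proper transform, and let $\cX^g_V$ be the union of the other components. With $\lambda_j=\ch_g(\bigwedge^j\mathcal U^\vee)$, set
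\begin{equation}\label{eq:alpha}
\begin{aligned}
\alpha^p_g={}&\int_{E\cap\widetilde\cX^g_H}\Td_g(\mathcal U)
\Big\{\frac{\Td(\mathcal H)-1}{c_1(\mathcal H)}\,\lambda_p+\sum_{j<p}(-1)^{p-j}\lambda_j\Big\}\rho^*\ch_g(\xi)\\
&-\sum_{j\leq p}(-1)^{p-j}\int_{\cX^g_V\cap X_0}\Td_g(T\cX)\ch_g(\Omega^j_\cX\otimes\xi).
\end{aligned}
\end{equation}
Here $E\cap\widetilde\cX^g_H$ is counted with multiplicities.

Let $\mathcal K_p=[\cO_X\to\Omega^1_X\to\cdots\to\Omega^p_X]$ be the complex in degrees $-p,\dots,0$ with differential $d\pi\wedge$. For $0\leq c<1$, pulling back forms defines
$$
\mathcal C^p_c=\operatorname{Cone}\Big(\rho^*\mathcal K_p\longrightarrow
\Omega^p_{\widetilde X/S}(\log\widetilde X_0)\otimes\cO(\lfloor c\widetilde X_0\rfloor)\Big).
$$
This complex is exact off $\widetilde X_0$, so the Lefschetz number
$$
\mathbb L_g(\mathcal C^p_c\otimes\xi)=\sum_q(-1)^q\Tr\big[g\,|\,\mathbb H^q(\widetilde X,\mathcal C^p_c\otimes\rho^*\xi)\big]
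$$
is defined. It is a step function of $c$.

Finally, let $f\colon Y\to T$ be a semistable reduction, obtained as in \cite{KKMS} by a base change $s=\mu(t)=t^d$ and a projective toroidal resolution of the normalization of $\widetilde X\times_ST$. Let $F\colon Y\to X$ be the natural map. We set
$$
\mathcal E^{p,q}=R^qf_*\big(\Omega^p_{Y/T}(\log Y_0)\otimes F^*\xi\big),
$$
and write $\mathcal T^{p,q}$ for its torsion at $0$ and $\mathcal V^{p,q}=\mathcal E^{p,q}/\mathcal T^{p,q}$. These sheaves carry an action of $G$ (Sect.\,\ref{sect:6}). Near $0$, $\mathcal V^{p,q}$ is a vector bundle with fiber $H^q(X_s,\Omega^p_{X_s}(\xi))$ at $t\neq0$.

\begin{theorem}\label{thm:main}
For every $0\leq p\leq n$, every $\xi$ and every $g\in G$, as $s\to0$,
$$
\log\tau_G(X_s,\Omega^p_{X_s}(\xi))(g)=\beta^p_g\log|s|^2+\nu^p_g\log(-\log|s|^2)+O(1),
$$
where
$$
\begin{aligned}
\beta^p_g&=\alpha^p_g-\int_0^1\mathbb L_g(\mathcal C^p_c\otimes\xi)\,dc+\frac1d\sum_q(-1)^q\Tr[g\,|\,\mathcal T^{p,q}],\\
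\nu^p_g&=\sum_{q,w}(-1)^{q+1}\,w\,\Tr\big[g\,|\operatorname{Gr}^W_w\mathcal V^{p,q}(0)\big].
\end{aligned}
$$
\end{theorem}

The filtration $W$ is given by the next theorem, which is the heart of the matter.

\begin{theorem}\label{thm:L2}
There is a $G$-invariant increasing filtration $W$ of the fiber $\mathcal V^{p,q}(0)$, independent of the metrics and with integer weights in $[p-n,p]$, having the following property. If $e_1,\dots,e_N$ is a holomorphic frame of $\mathcal V^{p,q}$ whose values at $0$ split $W$, with weights $w_1,\dots,w_N$, then
$$
\Big\|\sum_iu_ie_i(t)\Big\|^2_{L^2}\asymp\sum_i|u_i|^2(-\log|t|)^{w_i}
$$
uniformly for $u\in\mathbf C^N$ and small $t\neq0$.
\end{theorem}

The proof describes $W$ algebraically. It is induced, through the split injection \eqref{eq:iota} below, by the monodromy weight filtrations of finitely many branched covers of the family.

Let us compare this with earlier work. For nodal curves, see Bismut--Bost \cite{BB}. For nonsingular $X_0$, the contribution of torsion sheaves was found by Farber \cite{Fa}. When $\xi$ is trivial, the $L^2$-metrics are Hodge metrics and Theorem~\ref{thm:L2} is Schmid's norm estimate \cite{Sc}. The torsion of $\Omega^p_{X_s}$ was studied on that basis by Fang--Lu--Yoshikawa \cite{FLY} and Eriksson--Freixas i Montplet--Mourougane \cite{EFM}. For isolated singularities, its leading coefficient was recently expressed through the spectrum by Eriksson--Freixas i Montplet \cite{EF}. For curved $\xi$ there is no variation of Hodge structure, and the harmonic theory of Takegoshi, on which \cite{Y10,Y26} rest, is special to $p=n$. In the range $0<p<n$, we know of no earlier proof that the divergence is logarithmic for general $\xi$. Example~\ref{ex:node} shows that the leading coefficient there behaves differently from the case $p=n$, even for nodal surfaces and positive line bundles.

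In one respect our result is weaker than Yoshikawa's. Under his hypotheses the remainder is a constant plus $O(1/\log|s|)$. In our generality we prove only that it is bounded.

The proof runs as follows. The Quillen metric is computed from Yoshikawa's formula for bundles on $\cX$. For the $L^2$-metric, we show that the Dolbeault complex of $\Omega^p_{X_s}(\xi)$ is a retract, with bounds uniform in $s$, of a complex built from forms on Fermat covers of $X_s$ with values in line bundles. A uniform Hardy inequality along the branch divisor lets us replace each of these line bundles by a positive, a negative or a flat one. The first two choices give a uniform spectral gap, and the third gives a Hodge metric. The Hardy inequality comes from the uniform Lipschitz stratifications of Halupczok--Yin \cite{HY}, and is modeled on the one for Aharonov--Bohm fields \cite{LW}. The use of branched covers to bring line bundles into Hodge theory follows Esnault--Viehweg \cite{EV}. Resolving by complements of general hyperplanes is a device familiar from perverse sheaves \cite{Be}.

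Sect.\,\ref{sect:2} treats Quillen metrics. In Sect.\,\ref{sect:3} we construct Lipschitz rotations around general hyperplanes, and in Sect.\,\ref{sect:4} we deduce the estimates on Fermat covers. Theorems~\ref{thm:L2} and~\ref{thm:main} are proved in Sects.\,\ref{sect:5} and~\ref{sect:6}. Sect.\,\ref{sect:7} contains an example and two questions.

\smallskip
{\bf Notation }
The constants implied by $\lesssim$ and $\asymp$ do not depend on $s$ or $t$. We shrink $S$ and $T$ freely. The cohomology of a complex of normed spaces carries the quotient seminorm. For a Dolbeault complex this is the $L^2$-metric.

\section{The singularity of equivariant Quillen metrics}\label{sect:2}

We use the conventions of \cite[Sect.\,3]{Y10}. A generator $\sigma$ of the equivariant determinant $\lambda_G$ consists of generators $\sigma_\chi$ of the determinants of the isotypical parts of the cohomology, and
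\begin{equation}\label{eq:defQ}
\log\|\sigma\|_Q^2(g)=\log\tau_G(g)+\sum_{\chi\in\widehat G}\frac{\chi(g)}{\chi(1)}\log\|\sigma_\chi\|^2_{L^2}.
\end{equation}

We need two results of Yoshikawa. Put $x=c_1(\mathcal H)$. First, let $V$ be any $G$-equivariant holomorphic Hermitian bundle on $\cX$, and let $\sigma$ generate $\lambda_G(V)$ on $S$. By \cite[Sect.\,4.1]{Y10}, \cite[Sect.\,3]{Y26}, we have $\log\|\sigma\|^2_Q(g)=\mathfrak a_g(V)\log|s|^2+O(1)$, where
\begin{equation}\label{eq:aV}
\mathfrak a_g(V)=\int_{E\cap\widetilde\cX^g_H}\Td_g(\mathcal U)\frac{\Td(x)-1}{x}\rho^*\ch_g(V)
-\int_{\cX^g_V\cap X_0}\Td_g(T\cX)\ch_g(V).
\end{equation}
Second, if $\phi$ is a closed smooth form on $\widetilde\cX^g_H$ which is a sum of forms of types $(j,j)$, then by \cite[Cor.\,4.6]{Y07}
\begin{equation}\label{eq:fiberint}
\int_{X_s^g}\log\|d\pi\|^2\,\phi=\Big(\int_{E\cap\widetilde\cX^g_H}\phi\Big)\log|s|^2+O(1).
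\end{equation}

Over $S\setminus\{0\}$, the complex $\mathcal K_p$ resolves $\Omega^p_{X/S}$. Hence $\lambda_G(\mathcal K_p\otimes\xi)$ carries there the Quillen metric of $\Omega^p_{X_s}(\xi)$. The following computation is in the manner of \cite{FLY}.

\begin{proposition}\label{prop:Q}
If $\sigma_p$ generates $\lambda_G(\mathcal K_p\otimes\xi)$ on $S$, then
$$
\log\|\sigma_p\|_Q^2(g)=\alpha^p_g\log|s|^2+O(1).
$$
\end{proposition}

\begin{proof}
For $p=0$ this is \eqref{eq:aV}. Let $p>0$. Then $\sigma_p\otimes\sigma_{p-1}$ generates $\lambda_G(\Omega^p_\cX\otimes\xi)$, compatibly with the exact sequences
$$
0\longrightarrow\Omega^{p-1}_{X_s}(\xi)\xrightarrow{\ d\pi\wedge\ }\Omega^p_\cX\otimes\xi|_{X_s}\longrightarrow\Omega^p_{X_s}(\xi)\longrightarrow0.
$$
The middle term induces the usual metric on the quotient, and $\|d\pi\|^2$ times the usual metric on the subbundle. With the induced metrics, the sequence is the restriction of
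$$
0\to\mathcal H^\vee\otimes{\textstyle\bigwedge^{p-1}}\mathcal U^\vee\to\rho^*\Omega^p_\cX\to{\textstyle\bigwedge^p}\mathcal U^\vee\to0
$$
tensored with $\rho^*\xi$. Its equivariant Bott--Chern class is therefore represented by a smooth form on $\widetilde\cX^g_H$. Smooth forms have bounded fiber integrals, so this class contributes $O(1)$ to Bismut's formula for an exact sequence \cite[Th.\,0.1]{Bi}.

Next, $dd^c\log\|d\pi\|^2$ is the Chern form of $\mathcal H$. By the anomaly formula \cite[Th.\,2.5]{Bi}, multiplying the metric of $\Omega^{p-1}_{X_s}(\xi)$ by $\|d\pi\|^2$ adds
$$
\int_{X_s^g}\log\|d\pi\|^2\,\Td_g(\mathcal U)\,\frac{1-e^{-x}}{x}\,\lambda_{p-1}\,\rho^*\ch_g(\xi)
$$
to $\log\|\sigma_{p-1}\|_Q^2(g)$, the classes being represented by their Chern--Weil forms. By \eqref{eq:fiberint}, the sum $\log\|\sigma_p\|^2_Q(g)+\log\|\sigma_{p-1}\|^2_Q(g)$ is thus, up to $O(1)$, equal to $\log|s|^2$ times
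\begin{equation}\label{eq:rec}
\mathfrak a_g(\Omega^p_\cX\otimes\xi)-\int_{E\cap\widetilde\cX^g_H}\Td_g(\mathcal U)\frac{1-e^{-x}}x\lambda_{p-1}\,\rho^*\ch_g(\xi).
\end{equation}
On $\widetilde\cX^g_H$ the element $g$ acts trivially on $\mathcal H$, so $\rho^*\ch_g(\Omega^p_\cX)=\lambda_p+e^{-x}\lambda_{p-1}$. Since $e^{-x}\Td(x)=\Td(x)-x$,
$$
\frac{\Td(x)-1}x(\lambda_p+e^{-x}\lambda_{p-1})-\frac{1-e^{-x}}x\lambda_{p-1}
=\frac{\Td(x)-1}x(\lambda_p+\lambda_{p-1})-\lambda_{p-1}.
$$
Comparing with \eqref{eq:alpha}, we see that \eqref{eq:rec} equals $\alpha^p_g+\alpha^{p-1}_g$. The result follows by induction on $p$.
\end{proof}

\section{Lipschitz rotations around general hyperplanes}\label{sect:3}

The constructions of Sects.\,\ref{sect:3}--\ref{sect:5} are not required to be $G$-equivariant. Embed $\cX\subset\mathbf P^M$ by the complete linear system of a very ample line bundle $A$. In each standard affine chart $\mathbf C^M$ choose a closed ball, so large that the interiors of these balls cover $\mathbf P^M$. For a given chart, $Z_s$ denotes the intersection of $X_s$ with the ball. The sets $Z_s$ belong to a semialgebraic family of compact sets, parametrized by $C$.

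\subsection{Uniform Lipschitz stratifications}
We use the following known result.

\begin{theorem}[Halupczok--Yin, Mostowski, Parusi\'nski]\label{thm:HY}
There are a constant $C_0$ and a semialgebraic family of stratifications
$$
\emptyset=Z_s^{-1}\subset Z^0_s\subset\cdots\subset Z_s^{2n}=Z_s
$$
by closed sets, with $Z^j_s\setminus Z_s^{j-1}$ empty or a $C^1$ manifold of real dimension $j$, such that the following hold for all $s$ and $j$.
\begin{itemize}
\item[(a)] A vector field on $Z_s^{j-1}$ tangent to the strata, with supremum norm and Lipschitz constant at most $1$, extends to a vector field on $Z^j_s$ tangent to the strata, with supremum norm and Lipschitz constant at most $C_0$.
\item[(b)] Let $\Pi_y$ be the orthogonal projection onto the tangent space at $y$ of the stratum through $y$. For $y,y'\in Z^j_s\setminus Z^{j-1}_s$,
$$
\|\Pi_y-\Pi_{y'}\|\leq C_0\,|y-y'|/\min\{1,\dist(y,Z_s^{j-1})\}.
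$$
\end{itemize}
\end{theorem}

Indeed, by \cite[Sect.\,1.3]{HY}, a semialgebraic family of closed sets admits a semialgebraic family of stratifications satisfying Mostowski's inequalities with constants independent of the parameter. Statement (b) is the simplest of these inequalities. Statement (a) is deduced from them in \cite[Sect.\,1]{Mo}, \cite[Sect.\,1]{Pa}. The extension is $y\mapsto\Pi_y\tilde v(y)$, where $\tilde v$ is a Lipschitz extension to the ambient space, and its estimate uses only those inequalities.

\subsection{The choice of hyperplanes}
Fix $r\geq M+2n+3$. For $\ell=(\ell_1,\dots,\ell_r)\in H^0(\cX,A)^r$, put $D_i=\operatorname{div}\ell_i$. We call $\ell$ \emph{general} if
\begin{itemize}
\item[(i)] any $r-2n-2$ of the $\ell_i$ span $H^0(\cX,A)$;
\item[(ii)] the $D_i$ are smooth and meet transversally;
\item[(iii)] near $Y_0$, the $F^*D_i$ and the components of $Y_0$ are smooth and meet transversally.
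\end{itemize}
By Bertini's theorem, general $\ell$ are dense.

In a standard chart, $\ell_i$ is an affine function $z_i$. For $\emptyset\neq J\subset\{1,\dots,r\}$, put $z_J=(z_j)_{j\in J}$. We say that $\ell$ is \emph{$\delta$-transversal at $s$} if the following holds for every chart and every $J$: at each $y\in Z_s$ with $|z_J(y)|\leq\delta$, the real linear map $dz_J\colon\operatorname{Im}\Pi_y\to\mathbf C^J$ has a right inverse of norm at most $1/\delta$.

\begin{lemma}\label{lem:list}
There are $\delta>0$ and finitely many general $\ell$ such that, at every $s$, one of them is $\delta$-transversal.
\end{lemma}

\begin{proof}
Let $\Sigma_s$ be the set of $\ell$ for which $0$ is a critical value of some $z_J$ on some stratum of $Z_s$, in some chart. Varying the constant terms of the $z_j$, we see from Sard's theorem for semialgebraic maps that $\Sigma_s$ has measure zero. The $\Sigma_s$ form a semialgebraic family. Hence $\Sigma_s$ lies in the zero set of a nonzero real polynomial $Q_s$ whose degree is at most an integer $N_0$ independent of $s$. We normalize its coefficient vector to have length $1$.

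Choose finitely many general $\ell$ on which no nonzero polynomial of degree $\leq N_0$ vanishes identically. By compactness, at each $s$ one of them satisfies $|Q_s(\ell)|\gtrsim1$. For this $\ell$ we have $\dist(\ell,\Sigma_s)\geq\delta_0$, with $\delta_0>0$ independent of $s$.

Suppose that this $\ell$ is not $\delta$-transversal at $s$. Then there are $J$, a point $y$ with $|z_J(y)|\leq\delta$, and a unit vector $u\in\mathbf C^J$, such that $\operatorname{Re}\langle dz_J,u\rangle$ has norm at most $\delta$ on $\operatorname{Im}\Pi_y$. On that space it agrees with the real part of a complex linear form $\lambda$ on $\mathbf C^M$ of norm at most $\delta$. Replacing $z_J$ by $z_J-z_J(y)-\lambda(\,\cdot-y)\,u$ moves $\ell$ by $O(\delta)$ into $\Sigma_s$. This is impossible if $\delta$ is small compared with $\delta_0$.
\end{proof}

\emph{Until the end of Sect.\,\ref{subsect:compare}, we fix $\delta$ and a general $\ell$. All estimates refer to small $s\neq0$ at which $\ell$ is $\delta$-transversal.}

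\subsection{Rotations}

\begin{lemma}\label{lem:fields}
For each chart and each $J$, there is a map $V\colon Z_s\to\operatorname{Hom}_{\mathbf R}(\mathbf C^J,\mathbf C^M)$ such that $V(y)$ takes values in $T_yX_s$, and $dz_J\circ V(y)=\mathrm{id}$ whenever $|z_J(y)|\leq\delta_1$. Its supremum norm and Lipschitz constant are bounded independently of $s$, and $\delta_1>0$ is independent of $s$.
\end{lemma}

\begin{proof}
We construct $V$, tangent to the strata, on $Z^j_s$ by induction on $j$. Suppose it is given on $Z_s^{j-1}$ with some $\delta_1\leq\delta$, and extend it by Theorem~\ref{thm:HY}\,(a). There is $\epsilon>0$ independent of $s$ such that $\|dz_J\circ V-\mathrm{id}\|\leq1/2$ at the points with $|z_J|\leq\delta_1/2$ and $\dist(\cdot,Z_s^{j-1})\leq2\epsilon$.

On the set where $|z_J|\leq\delta$ and $\dist(\cdot,Z^{j-1}_s)\geq\epsilon$, the right inverse
$$
V'(y)=\Pi_y\,dz_J^*\,(dz_J\,\Pi_y\,dz_J^*)^{-1}
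$$
is uniformly bounded and uniformly Lipschitz, by transversality and Theorem~\ref{thm:HY}\,(b). Interpolate between $V$ and $V'$ by a Lipschitz function of $\dist(\cdot,Z_s^{j-1})$. This gives $V''$ on $\{|z_J|\leq\delta_1/2\}$ with $\|dz_J\circ V''-\mathrm{id}\|\leq1/2$. Multiply $V''(dz_J\circ V'')^{-1}$ by a cutoff function of $|z_J|$. The result has the required properties on $Z^j_s$, with $\delta_1/4$ in place of $\delta_1$.
\end{proof}

\begin{proposition}\label{prop:rot}
Let $y_0\in X_0$ be interior to one of the balls, let $z_J(y_0)=0$, and let $i\in J$. Let $U$ be a neighborhood of $y_0$. There are a neighborhood $U'$ of $y_0$ independent of $s$, open sets $O_s$ of $X_s$ with $X_s\cap U'\subset O_s\subset U$, and circle actions $R_\theta$ on $O_s$, such that
$$
z_i\circ R_\theta=e^{\sqrt{-1}\theta}z_i,\qquad z_j\circ R_\theta=z_j\quad(j\in J\setminus\{i\}),
$$
$$
|R_\theta y-R_\theta y'|\lesssim|y-y'|,\qquad|R_\theta y-R_{\theta'}y|\lesssim|z_i(y)|\,|\theta-\theta'|.
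$$
\end{proposition}

\begin{proof}
Let $\mathbf e_i$ be the $i$-th basis vector of $\mathbf C^J$. For small $\zeta\in\mathbf C$, let $\Phi_\zeta$ be the time-one flow of the vector field $V(\cdot)(\zeta\mathbf e_i)$ on $X_s$ near $y_0$. It adds $\zeta\mathbf e_i$ to $z_J$. By Gronwall's inequality, $\Phi_\zeta(y)$ is uniformly Lipschitz in $(y,\zeta)$.

Consider the map $(y,\zeta)\mapsto\Phi_\zeta(y)$ on
$$
\{y\in X_s;\ z_i(y)=0,\ |y-y_0|<\epsilon\}\times\{|\zeta|<\epsilon\}.
$$
It has the uniformly Lipschitz inverse $y'\mapsto(\Phi_{-z_i(y')}(y'),z_i(y'))$. Let $O_s$ be its image. For a fixed small $\epsilon$, it lies in $U$ and contains the points of $X_s$ in a fixed neighborhood of $y_0$. We let $R_\theta$ act by rotating $\zeta$.
\end{proof}

\section{Uniform estimates on Fermat covers}\label{sect:4}

\subsection{Set up}
Let $I\subset\{1,\dots,r\}$ with $|I|\geq r-n-1$, and put $D_I=\sum_{i\in I}D_i$. Let $m$ be a positive multiple of $4\cdot r!$. Define
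$$
\cX_I=\{(y,[w])\in\cX\times\mathbf P(\mathbf C^I);\ [w_i^m]_{i\in I}=[\ell_i(y)]_{i\in I}\}.
$$
By (i) and (ii), $\cX_I$ is smooth and embeds in $\mathbf P(\mathbf C^I)$. We give it the Fubini--Study metric. The projection $\varphi\colon\cX_I\to\cX$ is a Galois cover with group $\Gamma=(\mathbf Z/m)^I/(\mathbf Z/m)$, and $\varphi^*D_i=mD_i'$ with $D'_i=\{w_i=0\}$. By (iii), $Y_I=Y\times_\cX\cX_I\to T$ is a semistable family. In particular, $X_{I,s}=\varphi^{-1}(X_s)$ is smooth for small $s\neq0$.

For $k\in\mathbf Z$ and $a\in\mathbf Z^I$, consider the $\Gamma$-equivariant line bundle
$$
L(k,a)=\varphi^*A^{-k}\otimes\cO\Big(\sum_ia_iD_i'\Big)\cong\cO\Big(\sum_ia_i-mk\Big),
$$
with its Fubini--Study metric. Let $B^\bullet_s(I,k,a)$ be the complex of $\Gamma$-invariant $L(k,a)$-valued $(p,\bullet)$-forms $v$ on $X_{I,s}$ with $v,\db v\in L^2$. It carries the $L^2$-norm. Its elements may be viewed as $A^{-k}$-valued forms on $X_s\setminus D_I$.

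We shall use the fact that an equation $\db v=v'$ between $L^2$-forms which holds off a divisor holds across it \cite[Chap.\,VIII, Lemma 7.3]{De}.

\subsection{A Hardy inequality}
Let $\|w_i\|$ be the pointwise norm of $w_i$ as a section of $\cO(1)$.

\begin{theorem}\label{thm:Hardy}
Let $m$ be sufficiently large, depending only on the family, $\ell$ and $\delta$. If $i\in I$ and $5m/4\leq a_i\leq7m/4$, then every $v\in B^\bullet_s(I,k,a)$ with $\db^*v\in L^2$ satisfies
$$
\big\|v/\|w_i\|\big\|_{L^2}\lesssim\|v\|_{L^2}+\|\db v\|_{L^2}+\|\db^*v\|_{L^2}.
$$
\end{theorem}

\begin{proof}
Fix $y_0\in X_0\cap D_i$ and a chart whose ball has $y_0$ in its interior. Put $J=\{j\in I;\ y_0\in D_j\}$, so that $|J|\leq n+1$. Let $U$ be a small ball around $y_0$ on which $|z_j|\leq1$ for $j\in J$ and $|z_j|$ is bounded below for $j\in I\setminus J$. Then $\varphi^{-1}(U)$ is a disjoint union of copies of
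$$
\widehat U=\{(y,w_J)\in(\cX\cap U)\times\mathbf C^J;\ w_j^m=z_j(y)\}.
$$
\emph{In Steps 1 and 2 the implied constants are independent of $m$ as well as of $s$.}

\smallskip\noindent{\bf Step 1 }
Let $h$ be $m^2$ times the Fubini--Study metric. We claim that on $\widehat U$
\begin{equation}\label{eq:metric}
h\asymp|dy|^2+m^2\sum_{j\in J}|dw_j|^2.
\end{equation}
Pick $o\in I\setminus J$. The ratios $|w_j/w_o|=|z_j/z_o|^{1/m}$ are bounded, so $h\asymp m^2\sum_{j\in I}|d(w_j/w_o)|^2$. For $j\notin J$ we have $m|d(w_j/w_o)|\asymp|d(z_j/z_o)|$. By (i), the squares of these terms add up to $\asymp|dy|^2$. For $j\in J$,
$$
m\,d(w_j/w_o)=w_o^{-1}(m\,dw_j-w_j\,d\log z_o),
$$
and $|w_j\,d\log z_o|\lesssim|dy|$. This proves \eqref{eq:metric}.

\smallskip\noindent{\bf Step 2 }
Take $O_s$ and $R_\theta$ from Proposition~\ref{prop:rot}, and let $\widehat O_s\subset\widehat U$ be the preimage of $O_s$. For $0\leq\theta\leq2\pi$, lift $R_\theta$ to $\widehat O_s$ by multiplying $w_i$ by $e^{\sqrt{-1}\theta/m}$ and fixing the other $w_j$. We obtain a Lipschitz isotopy $H_\theta$ from the identity to a deck transformation $\gamma$.

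Put $u=|w_i|$. By \eqref{eq:metric} and Proposition~\ref{prop:rot}, the following hold for the metric $h$:
\begin{itemize}
\item the maps $H_\theta$ are uniformly bi-Lipschitz and preserve $u$;
\item the speed of the isotopy is $\lesssim|z_i|+u\leq2u$;
\item $|du|\lesssim1/m$.
\end{itemize}
Let $Kv=\int_0^{2\pi}\iota_{\partial/\partial\theta}H^*v\,d\theta$ be the homotopy operator. For smooth $v$, we have $\gamma^*v-v=dKv+Kdv$ in the weak sense. Put $\varrho=(u+\epsilon)^{-1}$ with $\epsilon>0$. The first two properties give, for $L^2$-norms with respect to $h$,
\begin{equation}\label{eq:K}
\|\varrho Kv\|\lesssim\|v\|,\qquad\|\varrho^2Kv\|\lesssim\|\varrho v\|.
\end{equation}

Now let $v$ be a smooth scalar-valued form with compact support in $\widehat O_s$, and suppose that $\gamma^*v=\zeta v$ with $|\zeta-1|\geq1$. Pair the homotopy formula with $\varrho^2v$. Using \eqref{eq:K} and $|d\varrho^2|\lesssim\varrho^3/m$, we get
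$$
\begin{aligned}
\|\varrho v\|^2&\leq|\langle Kv,d^*(\varrho^2v)\rangle|+|\langle Kdv,\varrho^2v\rangle|\\
&\lesssim\|\varrho v\|\big(\|d^*v\|+m^{-1}\|\varrho v\|+\|dv\|\big).
\end{aligned}
$$
For large $m$ the middle term is absorbed by the left-hand side. Let $\epsilon\to0$. Since $h$ is K\"ahler on $X_{I,s}$, we have $\|dv\|^2+\|d^*v\|^2=2\|\db v\|^2+2\|\db^*v\|^2$. Hence
\begin{equation}\label{eq:localH}
\|v/u\|\lesssim\|\db v\|+\|\db^*v\|.
\end{equation}

\smallskip\noindent{\bf Step 3 }
For each $I$ and $i$, cover $X_0\cap D_i$ by finitely many of the sets $U'$ of Proposition~\ref{prop:rot}. Fix $m$ large enough for all of them. From now on constants may depend on $m$.

By elliptic regularity and approximation, we may assume that $v\in B_s^\bullet(I,k,a)$ is smooth. Multiply it by a fixed partition of unity pulled back from $\cX$. This changes $\db v$ and $\db^*v$ by terms which are $\lesssim\|v\|$. Outside the sets $U'$, the function $\|w_i\|$ is bounded below. On $\widehat U$, write $v=v_0\otimes e$, where $e$ is $\prod_{j\in J}w_j^{-a_j}$ times a holomorphic frame of $A^{-k}$. Invariance of $v$ gives $\gamma^*v_0=\zeta v_0$ with $\zeta=e^{2\pi\sqrt{-1}a_i/m}$, and $\operatorname{Re}\zeta\leq0$. The norm of $e$ is smooth and positive on $\cX_I$ near the closure of $\widehat U$. So the operators $\db^*$ for $v$ and $v_0$ differ by a uniformly bounded term of order zero. The theorem follows from \eqref{eq:localH}.
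\end{proof}

\subsection{A uniform vanishing theorem}
Fix $m$ as in Theorem~\ref{thm:Hardy}. Assume that
\begin{equation}\label{eq:window}
3/2\leq k/|I|\leq8/5,
\end{equation}
and put $\mathcal A=[5m/4,7m/4]^I\cap\mathbf Z^I$. Let $a^\flat$ be the vector all of whose entries are $mk/|I|$. Then $a^\flat$ and $a^\flat\pm\mathbf e_i$ lie in $\mathcal A$, and the corresponding line bundles are $\cO$ and $\cO(\pm1)$.

\begin{proposition}\label{prop:blocks}
For $a\in\mathcal A$, the complex $B(a)=B^\bullet_s(I,k,a)$ has the following properties.
\begin{itemize}
\item[(1)] Its cohomology vanishes outside degree $n-p$.
\item[(2)] Every exact $v$ has a primitive of norm $\lesssim\|v\|$.
\item[(3)] The inclusions between these complexes identify $H^{n-p}(B(a))$ with $H^{n-p}(B(a^\flat))$, and the two norms are uniformly equivalent.
\end{itemize}
\end{proposition}

\begin{proof}
Let $a$ and $a'=a-\mathbf e_i$ lie in $\mathcal A$. The inclusion $B(a')\to B(a)$ is multiplication by $w_i$, and it is uniformly bounded.

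If $v\in B(a)$ is harmonic, then $v/w_i$ is a closed element of $B(a')$ of norm $\lesssim\|v\|$, by Theorem~\ref{thm:Hardy}. Next let $v'\in B(a')$, and suppose that $w_iv'$ is exact. Let $v$ be its primitive of least norm. Then $\db^*v=0$, so that
\begin{equation}\label{eq:prim}
\db(v/w_i)=v',\qquad\|v/w_i\|\lesssim\|v\|+\|v'\|.
\end{equation}
Hence the inclusion induces an isomorphism in cohomology, with uniformly bounded inverse. This proves (3).

We claim that (2), for exact forms of a given degree, holds for $B(a)$ if and only if it holds for $B(a')$. One direction is \eqref{eq:prim}. For the other, let $v\in B(a)$ be an exact eigenform of the Laplacian with eigenvalue $\lambda\leq1$. By Theorem~\ref{thm:Hardy}, $v/w_i$ is a closed element of $B(a')$ of norm $\lesssim\|v\|$. It is exact, because the map on cohomology is injective. Multiplying a bounded primitive by $w_i$ gives a primitive of $v$ of norm $\lesssim\|v\|$. The least norm of a primitive of $v$ is $\lambda^{-1/2}\|v\|$. Thus $\lambda\gtrsim1$, and the claim follows.

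So in each degree we may check (1) and (2) for a single $a\in\mathcal A$. The curvature of $\cO(\pm1)$ is $\pm$ the K\"ahler form. By the Akizuki--Nakano identity, its Laplacian on $(p,q)$-forms is at least $\pm(p+q-n)$. Taking $\cO(1)$, we get (1) and (2) in degrees $q>n-p$. Taking $\cO(-1)$, we get (1) in degrees $q<n-p$, and (2) for exact forms of degree $q\leq n-p$.
\end{proof}

\section{Asymptotic behavior of the $L^2$-metrics}\label{sect:5}

\subsection{Weighted metrics}
Let $\mathcal V$ be a vector bundle on $T$ with a Hermitian metric over $T\setminus\{0\}$, and let $W$ be an increasing filtration of $\mathcal V(0)$. We say that the metric is \emph{weighted by $W$} if the estimate of Theorem~\ref{thm:L2} holds for some holomorphic frame whose values at $0$ split $W$.

\begin{lemma}\label{lem:weighted}
The estimate then holds for every such frame. The induced metrics on subbundles and quotient bundles are weighted by the induced filtrations.
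\end{lemma}

\begin{proof}
Two such frames differ by a matrix which preserves $W$ at $t=0$. Its entries violating $W$ are $O(|t|)$, which is negligible against every power of $\log|t|$. This gives the first assertion.

Given a subbundle $\mathcal V'$, choose a basis of $\mathcal V(0)$ which splits $W$ and contains a basis of $\mathcal V'(0)$. Extend it to a frame of $\mathcal V$ containing a frame of $\mathcal V'$. In this frame the second assertion is immediate.
\end{proof}

We recall the basic example. Let $f'\colon Y'\to T$ be a projective semistable family whose smooth fibers are polarized by a flat class. By Steenbrink \cite{St}, the sheaves $R^qf'_*\Omega^p_{Y'/T}(\log Y'_0)$ are locally free. They are the graded pieces of the Hodge filtration on the canonical extension of $R^{p+q}f'_*\mathbf C$. By \cite[Th.\,6.6]{Sc}, in the form given in \cite[Sect.\,3.4]{Ka}, the Hodge metric on this extension is weighted by the monodromy weight filtration centered at $0$. By Lemma~\ref{lem:weighted}, each graded piece is weighted too. If $p+q=n$, a weight $w$ on this piece corresponds to the type $(p,n+w-p)$ in the limit mixed Hodge structure. Hence $p-n\leq w\leq p$.

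\subsection{A finite complex of Hodge bundles}\label{subsect:complex}
Choose $b\geq1$ such that $\cO_\cX$ is $b$-regular with respect to $A$. If a sheaf $\mathcal F$ is $k$-regular, then $H^0(\mathcal F\otimes A^k)\otimes A^{-k}\to\mathcal F$ is onto. Its kernel is $(k+b)$-regular, by the long exact sequence and Mumford's theorem (cf.\ \cite[Sect.\,3]{Ar}). So for every large even $r$ there is an exact sequence
$$
P_{n+1}\longrightarrow\cdots\longrightarrow P_0\longrightarrow\xi\longrightarrow0,
$$
where $P_j$ is a direct sum of copies of $A^{-k_j}$ and $k_j=3r/2+jb$. We fix $r$ so large that \eqref{eq:window} holds for $k=k_0,\dots,k_{n+1}$ and $r-n-1\leq|I|\leq r$. The data $\ell$, $\delta$, and then $m$, are chosen after $r$.

Since the sequence splits smoothly, we can find successively $\eta_j\in A^{0,j}(\cX,\operatorname{Hom}(\xi,P_j))$ such that $\eta_0$ splits $P_0\to\xi$ and $\eta_j$ lifts $\pm\db\eta_{j-1}$. We have $\db\eta_{n+1}=0$ for reasons of degree. With suitable signs, wedging with $\eta=\sum\eta_j$ is therefore a chain map from the Dolbeault complex of $\xi$ to that of $P_\bullet$. The augmentation is a left inverse.

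By (ii), the open sets $\cX\setminus D_I$ with $|I|=r-n-1$ cover $\cX$. Let $\{\psi_I\}$ be a subordinate partition of unity. The intersection of the sets indexed by $I_0,\dots,I_l$ is $\cX\setminus D_I$ with $I=I_0\cup\dots\cup I_l$. Put
$$
\mathcal G(I,k)=\Omega^p_{Y/T}\big(\log(Y_0+F^*D_I)\big)\otimes F^*\big(A^{-k}(D_I)\big).
$$
Let $\mathcal G^\bullet$ be the complex on $Y$ which has one summand $\mathcal G(I_0\cup\dots\cup I_l,k_j)$ in degree $l-j$ for each simplex $(I_0,\dots,I_l)$ and each line summand of $P_j$. Its differential combines the \v Cech differential with that of $P_\bullet$.

\begin{lemma}\label{lem:Hodge}
Assume \eqref{eq:window}. For $a\in\mathcal A$, the sheaf $\mathcal G(I,k)$ is the $\Gamma$-invariant direct image of $\Omega^p_{Y_I/T}(\log Y_{I,0})\otimes L(k,a)$. We have $R^qf_*\mathcal G(I,k)=0$ for $q\neq n-p$. The sheaf $R^{n-p}f_*\mathcal G(I,k)$ is locally free, and the metric given on it by $H^{n-p}(B_s^\bullet(I,k,a^\flat))$ is weighted, with weights in $[p-n,p]$.
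\end{lemma}

\begin{proof}
By (iii), the cover $Y_I\to Y$ is locally given by equations $z=w^m$ in coordinates which do not occur in $f$. Let $m<a<2m$. Each of $z^e$ and $z^e\,dz/z$ has a pole of order at most $a$ in $w$ exactly when $e\geq-1$. This proves the first assertion.

Take $a=a^\flat$. Then $L(k,a)$ is trivial with a constant metric, and $\Gamma$ acts on it by a character. So $R^qf_*\mathcal G(I,k)$ is an eigenbundle of a Hodge bundle of the semistable family $Y_I\to T$. It is therefore locally free, and its metric is weighted as stated. Taking $a=a^\flat\pm\mathbf e_i$ and applying the Akizuki--Nakano vanishing theorem, we see that its rank is zero for $q\neq n-p$.
\end{proof}

Applying $R^{n-p}f_*$ to the terms of $\mathcal G^\bullet$, we obtain a bounded complex $\mathcal M^\bullet$ of vector bundles on $T$ with weighted metrics. By Lemma~\ref{lem:Hodge},
$$
R^qf_*\mathcal G^\bullet=H^{p+q-n}(\mathcal M^\bullet).
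$$

Now consider the Dolbeault complexes on $Y$ of $\Omega^p_{Y/T}(\log Y_0)\otimes F^*\xi$ and of $\mathcal G^\bullet$. We pull back $\eta$ and the $\psi_I$ by $F$. Let $\iota(v)$ be the \v Cech $0$-cochain all of whose components are $\eta\wedge v$. In the other direction, let $\varpi(v)$ be the image, under the augmentation $P_\bullet\to\xi$, of
\begin{equation}\label{eq:collate}
\sum_l\ \sum_{I_0,\dots,I_l}\psi_{I_0}\,\db\psi_{I_1}\wedge\dots\wedge\db\psi_{I_l}\wedge v_{I_0\cdots I_l}.
\end{equation}
The coefficient of $v_{I_0\cdots I_l}$ vanishes near the poles of that form, so $\varpi$ is well defined. From $\sum\psi_I=1$ and $\sum\db\psi_I=0$, one sees that $\varpi$ is a chain map and that $\varpi\iota=\mathrm{id}$. Both maps are $\cO_T$-linear. We get a \emph{split} injection
\begin{equation}\label{eq:iota}
\iota\colon\mathcal E^{p,q}\longrightarrow H^{p+q-n}(\mathcal M^\bullet).
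\end{equation}

\subsection{Comparison of the metrics}\label{subsect:compare}

\begin{proposition}\label{prop:compare}
For $\sigma\in H^q(X_s,\Omega^p_{X_s}(\xi))$ and $s=t^d$, we have $\|\sigma\|_{L^2}\asymp\|\iota\sigma\|$. The right-hand side is the norm in the cohomology of $\mathcal M^\bullet(t)$.
\end{proposition}

\begin{proof}
{\bf Step 1 }
Replace each summand $\mathcal G(I,k)$ of $\mathcal G^\bullet$ by the column $B^\bullet_s(I,k,a)$ with all $a_i=3m/2$. We claim that this gives a double complex $\mathbf B_s$ with uniformly bounded horizontal differential. We also claim that $\iota$ and $\varpi$ define uniformly bounded chain maps between the $L^2$ Dolbeault complex of $\Omega^p_{X_s}(\xi)$ and $\operatorname{Tot}\mathbf B_s$.

Multiplication by a fixed smooth form or section on $\cX$ is uniformly bounded. The coefficients in \eqref{eq:collate} are supported away from the branch divisors, where all our metrics are uniformly equivalent. So only the restriction maps need attention.

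Consider the pull-back of an $A^{-k}$-valued form $v$ from $X_s$ to $X_{I,s}$. Since $d\varphi$ is bounded, the pointwise norm of $\varphi^*v$ as an $L(k,a)$-valued form is $\lesssim|v|\prod_i\|w_i\|^{a_i}$. The Jacobian of $\varphi$ on any complex $n$-plane is $\gtrsim|\det d\varphi|$, again because $d\varphi$ is bounded. Moreover $|\det d\varphi|\asymp\prod_i\|w_i\|^{m-1}$. Hence
$$
dV_{X_{I,s}}\lesssim\prod_i\|w_i\|^{-2(m-1)}\,\varphi^*dV_{X_s}.
$$
As $a_i\geq m-1$, we get $\|\varphi^*v\|_{L^2}\lesssim\|v\|_{L^2}$. For $I\subset I'$, the same argument applies to the cover $\cX_{I'}\to\cX_I$, with the products taken over $I'\setminus I$. These maps commute with $\db$ off a divisor, hence everywhere. This proves the claims.

Since $\varpi\iota=\mathrm{id}$, the norm $\|\sigma\|_{L^2}$ is uniformly equivalent to the norm of $\iota\sigma$ in $H^q(\operatorname{Tot}\mathbf B_s)$.

\smallskip\noindent{\bf Step 2 }
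The smooth Dolbeault complex of $\mathcal G^\bullet|_{Y_t}$ is contained in $\mathbf B_s$. By Lemma~\ref{lem:Hodge}, the inclusion is a quasi-isomorphism on each column, and it is compatible with $\iota$. By Proposition~\ref{prop:blocks}, the columns of $\mathbf B_s$ have cohomology only in degree $n-p$. These cohomology groups form the complex $\mathcal M^\bullet(t)$, with uniformly equivalent norms. It remains to show that the canonical isomorphism
$$
H^q(\operatorname{Tot}\mathbf B_s)\cong H^{p+q-n}(\mathcal M^\bullet(t))
$$
is uniformly bounded in both directions.

Take a total cocycle of norm $1$. Its component of highest Dolbeault degree is $\db$-closed. If this degree exceeds $n-p$, the component has a primitive of norm $\lesssim1$, by Proposition~\ref{prop:blocks}. Subtract the total differential of that primitive. After at most $n$ steps, we reach a cohomologous cocycle of norm $\lesssim1$ with no component above degree $n-p$. Its component of degree $n-p$ represents the image class.

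Conversely, represent a cocycle of $\mathcal M^\bullet(t)$ of norm $1$ by $\db$-closed forms $v_0$ of norm $\lesssim1$. The horizontal differential of $v_0$ is $\db$-exact, so it has a primitive $v_1$ of norm $\lesssim1$. The horizontal differential of $v_1$ is $\db$-closed of degree less than $n-p$, hence exact, and we continue in the same way. The sum of the $v_j$, with suitable signs, is a total cocycle of norm $\lesssim1$ in the required class.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:L2}}
Over a disc, the kernel of a differential of $\mathcal M^\bullet$ is a subbundle, and so is the saturation of the preceding image. Their quotient is the cohomology sheaf modulo torsion. For small $t\neq0$, its fiber is the cohomology of $\mathcal M^\bullet(t)$. Since \eqref{eq:iota} is split, $\mathcal V^{p,q}$ is a subbundle of this quotient.

By Lemmas~\ref{lem:weighted} and~\ref{lem:Hodge}, $\sigma\mapsto\|\iota\sigma\|^2$ is thus a metric $h_\ell$ on $\mathcal V^{p,q}$ weighted by a filtration $W_\ell$, with weights in $[p-n,p]$. Let $\ell$ run through the finite set of Lemma~\ref{lem:list}. By Proposition~\ref{prop:compare}, there is a constant $C_1$ such that the sets
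$$
T_\ell=\{t\neq0;\ C_1^{-1}h_\ell(t)\leq h_{L^2}(t)\leq C_1h_\ell(t)\}
$$
cover a punctured disc. They are closed in it, because the cohomology has constant dimension there and so $h_{L^2}$ is continuous.

If $W_\ell\neq W_{\ell'}$, some vector of $\mathcal V^{p,q}(0)$ has different weights for the two filtrations. Evaluating both metrics on a section through this vector, we see that $T_\ell\cap T_{\ell'}$ does not accumulate at $0$. A small punctured disc is connected. It is therefore covered by those $T_\ell$ which belong to a single filtration $W$. The corresponding metrics $h_\ell$ are mutually equivalent, so $h_{L^2}$ is weighted by $W$.

A weighted metric determines its filtration, since the weight of a nonzero vector $e(0)$ is the exponent of $-\log|t|$ in $\|e(t)\|^2$. Changing the metrics on $\cX$ and $\xi$ changes $h_{L^2}$ by a bounded factor, and $G$ acts by isometries. Hence $W$ is independent of the metrics and $G$-invariant.
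\qed

\section{Asymptotic behavior of equivariant analytic torsion}\label{sect:6}

\subsection{The action of $G$}
Let $\overline Y$ be the normalization of $\widetilde X\times_ST$. The group $G$ acts on $\overline Y$ over $T$. The space $\overline Y$ has toric, hence rational, singularities. Since $Y\to\widetilde X$ is toroidal, $\Omega^p_{Y/T}(\log Y_0)$ is the pull-back of $\Omega^p_{\widetilde X/S}(\log\widetilde X_0)$. By the projection formula, the direct images $\mathcal E^{p,q}$ can be computed on $\overline Y$. This defines the action of $G$ on them.

\subsection{Proof of Theorem~\ref{thm:main}}
Pulling back forms gives a $G$-equivariant morphism
\begin{equation}\label{eq:lattices}
\mu^*R\pi_*(\mathcal K_p\otimes\xi)\longrightarrow Rf_*\big(\Omega^p_{Y/T}(\log Y_0)\otimes F^*\xi\big),
\end{equation}
which is a quasi-isomorphism off $0$. We have $R\rho_*\cO_{\widetilde X}=\cO_X$ and $\mu_*\cO_T=\bigoplus_{j=0}^{d-1}t^j\cO_S$. The direct image of $\cO_{\overline Y}$ on $\widetilde X$ is $\bigoplus_{j=0}^{d-1}t^j\cO(\lfloor j\widetilde X_0/d\rfloor)$; see \cite[Sect.\,3]{EV}. So the cohomology of the cone of \eqref{eq:lattices} is the graded $G$-module
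$$
\bigoplus_{j=0}^{d-1}\mathbb H^\bullet(\widetilde X,\mathcal C^p_{j/d}\otimes\rho^*\xi).
$$
All multiplicities of $\widetilde X_0$ divide $d$. Hence the Lefschetz number of $g$ on this module is $d\int_0^1\mathbb L_g(\mathcal C^p_c\otimes\xi)\,dc$.

For $\chi\in\widehat G$, let $N_\chi$ be the Euler characteristic of the $\chi$-isotypical part of this module. On the $\chi$-isotypical determinants, \eqref{eq:lattices} vanishes to order $N_\chi$ at $0$. Also, off $0$, a generator of $\det\mathcal E^{p,q}_\chi$ equals $t^{-\dim\mathcal T^{p,q}_\chi}$ times a generator of $\det\mathcal V^{p,q}_\chi$. Let $\sigma_p$ be as in Proposition~\ref{prop:Q}. Applying Theorem~\ref{thm:L2} and Lemma~\ref{lem:weighted} to the subbundles $\mathcal V^{p,q}_\chi$, we obtain
$$
\begin{aligned}
\log\|\sigma_{p,\chi}\|^2_{L^2}={}&\Big(N_\chi-\sum_q(-1)^q\dim\mathcal T^{p,q}_\chi\Big)\log|t|^2\\
&+\sum_{q,w}(-1)^qw\dim\operatorname{Gr}^W_w\mathcal V^{p,q}_\chi(0)\cdot\log(-\log|t|)+O(1).
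\end{aligned}
$$
Multiply by $\chi(g)/\chi(1)$ and sum over $\chi$. This turns each dimension into a trace of $g$. Since $|s|=|t|^d$, the theorem follows from \eqref{eq:defQ} and Proposition~\ref{prop:Q}.
\qed

\section{An example and questions}\label{sect:7}

\begin{example}\label{ex:node}
For $p=n$, isolated singularities and Nakano semi-positive $\xi$, the leading coefficient is $\operatorname{rk}\xi$ times that of the trivial bundle \cite{Y26}. This fails for $0<p<n$.

Let $n=2$, $p=1$ and $G=\{1\}$, and suppose that the singularities of $X_0$ are $N$ ordinary double points. Take for $\rho$ their blow-up. Then $E$ consists of $N$ planes, on each of which $x=c_1(\mathcal H)$ is the hyperplane class, $\Td(\mathcal U)=\Td(x)^{-1}$ and $\lambda_1=3-e^{-x}$. By \eqref{eq:alpha},
$$
\alpha^1_1=N\operatorname{rk}\xi\cdot\Big(-\frac13-\frac16\Big)=-\frac N2\operatorname{rk}\xi.
$$
The complex $R\rho_*\mathcal C^1_c$ is supported at the double points, so the second term of $\beta^1_1$ is also proportional to $\operatorname{rk}\xi$. For the trivial Hermitian line bundle, $\log\tau(X_s,\Omega^1_{X_s})=0$ by Serre duality, and $\mathcal T^{1,q}=0$ by \cite{St}. So the first two terms of $\beta^1_1$ cancel for every $\xi$. The Fermat covers of $X_0$ have only ordinary double points, so their monodromy is finite and $\nu^1_1=0$. Thus
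$$
\log\tau(X_s,\Omega^1_{X_s}(\xi))=\frac1d\sum_q(-1)^q\dim\mathcal T^{1,q}\cdot\log|s|^2+O(1).
$$

Now let $\xi$ be a high power of an ample line bundle. Then only $H^0$ occurs, and $\mathcal K_1$ resolves $\Omega^1_{X/S}$. The $L^2$-metric on $\pi_*(\Omega^1_{X/S}\otimes\xi)$ is given by fiber integrals of smooth forms, so it is continuous. It is nondegenerate at $0$, because $\Omega^1_{X_0}$ is torsion free. Hence $\beta^1_1=\alpha^1_1=-N/2$, whereas $\beta^1_1=0$ for the trivial bundle. In particular, the torsion term of Theorem~\ref{thm:main} can be nonzero for positive bundles.
\end{example}

\begin{question}
For $0<p<n$, is the remainder in Theorem~\ref{thm:main} a constant plus $O(1/\log|s|)$? Proposition~\ref{prop:compare} loses a bounded factor, so it does not decide this.
\end{question}

\begin{question}
Does the logarithmic divergence persist when $\Omega^p_{X_s}$ is replaced by an arbitrary tensor bundle of $X_s$? Sect.\,\ref{sect:4} uses the K\"ahler identities, which are special to exterior powers.
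\end{question}

\end{document}
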